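\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\oo}{\mathbf o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\pp}{\mathsf p}
\newcommand{\XXl}{\mathbf X^{(\lambda)}}
\DeclareMathOperator{\Vol}{Vol}
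\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\title{\textsc{Ideal Poisson--Voronoi tessellations\\ on homogeneous manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Achille, Curien, Enriquez, Lyons and \"Unel proved that Poisson--Voronoi tessellations of hyperbolic space converge as the intensity tends to $0$, and asked on which homogeneous Riemannian manifolds this happens. Convergence has since been proved for symmetric spaces. We prove it, with an explicit limit, for all homogeneous Hadamard manifolds, for all three-dimensional solvmanifolds, and for generic left-invariant metrics on every nonunimodular, simply connected, solvable Lie group. Homogeneity alone does not suffice: we construct a homogeneous manifold of dimension $13$ on which the probability that two fixed points share a cell has no limit.
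\end{abstract}

\tableofcontents

\bigskip
\begin{quote}
``Would you tell me, please, which way I ought to go from here?''

``That depends a good deal on where you want to get to,'' said the Cat.

\smallskip
--- \textit{Alice's Adventures in Wonderland}, Lewis Carroll
\end{quote}

\section{Introduction}
When the nuclei of a Poisson--Voronoi tessellation of $\HH_d$ are made sparse, they recede to infinity, but the walls between their cells remain in view. This was observed in \cite{Bhu,BCP}. The main theorem of \cite{DCELU} states that the tessellations converge in law, to the \emph{ideal Poisson--Voronoi tessellation}. Question 7.1 of that paper asks which homogeneous Riemannian manifolds have such a limit. Here, we extend the theorem well beyond symmetric spaces, and we show that it does not extend to all homogeneous manifolds.

\paragraph{The low-intensity limit.} Let $M$ be a connected, noncompact, homogeneous Riemannian manifold with origin $\oo$. Write $B_R$ for the closed ball of radius $R$ about $\oo$ and $V(R)$ for its volume. Let $\XXl=(X_1,X_2,\dots)$ be a Poisson process of intensity $\lambda\cdot\Vol$, listed by increasing distance from $\oo$, and let $\Vor(\XXl)=(C_1,C_2,\dots)$ be its closed Voronoi cells. As in \cite{DCELU}, we say that \dfn{the limit exists} if $\Vor(\XXl)$ converges in law as $\lambda\to0$ for the product of the Fell topologies. Any sequence of $1$-Lipschitz functions with $f_i(\oo)\uparrow\infty$ defines an \dfn{ideal diagram}, with cells $\{y\,;\,f_i(y)\le f_j(y)\text{ for all }j\}$.

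Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} identified the limiting intensity measure on symmetric spaces. D'Achille and Khezeli \cite{DK} showed that the nuclei converge to a nontrivial process exactly when $V(R+s)/V(R)\to e^{hs}$ for some $h>0$ and large balls equidistribute in the horocompactification. They deduced that the limit exists on symmetric spaces, and they also treated products such as $\HH_2\times\R$ and the Diestel--Leader graphs. Non-Riemannian metrics on symmetric spaces are studied in \cite{DA,DRW}. On a general homogeneous manifold, there is no large isotropy group and no usable formula for the distance or for $V$, so both conditions of \cite{DK} must be obtained by other means.

\paragraph{Ideal Poisson--Voronoi tessellations on solvmanifolds.} By a \dfn{solvmanifold}, we mean a simply connected, solvable Lie group $G$ with a left-invariant Riemannian metric; $\oo$ is the identity. Put $\fn\coloneqq[\fg,\fg]$. Give $\fa\coloneqq\fg/\fn$ the quotient Euclidean norm, and let $\pi\colon G\to\fa$ be the abelianization, which is a Riemannian submersion. We regard linear forms on $\fa$ as functions on $G$. By Lie's theorem, the eigenvalues of $\Ad(g^{-1})$ have moduli $e^{\alpha_1(g)},\dots,e^{\alpha_n(g)}$ for some $\alpha_i\in\fa^*$, the \dfn{weights}. Set
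\[
\sigma_S\coloneqq\sum_{i\in S}\alpha_i,\qquad h\coloneqq\max_{S\subseteq\{1,\dots,n\}}|\sigma_S|.
\]
If $h=0$, then $G$ has polynomial growth \cite{Gui} and $V(R)\sim cR^d$ for some $c,d>0$ \cite{Bre}. In that case, $d(\oo,X_2)-d(\oo,X_1)\to\infty$ in probability, and the limit is the trivial diagram $(G,\varnothing,\varnothing,\dots)$.

If $h>0$, we call $\beta=\sigma_S/h$ a \dfn{leading form} when $|\sigma_S|=h$. Given such a $\beta$, let $H\in\fg$ be its gradient at $\oo$. Let $\fu$ be the sum of the generalized eigenspaces of $\ad H$ whose eigenvalues have negative real part, and let $\fp$ be the sum of the others. These are subalgebras. Let $U$ and $P$ be the corresponding connected subgroups, and put
\begin{equation}\label{e.b}
b(y)\coloneqq\inf_{p\in P}\bigl(d(y,p)-\beta(p)\bigr).
\end{equation}

\begin{theorem}[\textsc{Convergence on solvmanifolds}]\label{t.main}
Let $G$ be a solvmanifold with $h>0$ and exactly one leading form. As $\lambda\to0$, $\Vor(\XXl)$ converges in law to the ideal diagram of the functions
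\[
y\mapsto b(u^{-1}y)+\delta,
\]
where $(u,\delta)$ runs over a Poisson process on $U\times\R$ whose intensity is the product of Haar measure $du$ and $e^{h\delta}\,d\delta$. Almost surely, all cells of this diagram are unbounded. Moreover, $V(R+s)/V(R)\to e^{hs}$ for every $s\in\R$.
\end{theorem}

In the upper half-space model of $\HH_d$, we have $h=d-1$, $U=\R^{d-1}$ and $b(y)=\log(|y|^2/y_d)$, so this contains \cite[Theorem 1.1]{DCELU} together with the half-space description of the limit given there. The hypothesis can be checked by linear algebra, and it holds widely.

\begin{theorem}[\textsc{Manifolds on which the limit exists}]\label{t.ex}
The limit exists on
\begin{enumerate}
\item every simply connected, homogeneous manifold of nonpositive sectional curvature;
\item every nonunimodular, simply connected, solvable Lie group, for all left-invariant metrics outside a proper algebraic subset, and for all left-invariant metrics if the weights are proportional;
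\item every three-dimensional solvmanifold.
\end{enumerate}
\end{theorem}

Part (i) includes the symmetric spaces of noncompact type. Part (iii) includes the six contractible Thurston geometries. Sol has two leading forms, and its limit is generated by two equally likely families of ideal nuclei, as happens for $\mathrm{DL}(p,p)$ in \cite{DK}.

\paragraph{A homogeneous manifold without a limit.} These results suggest that the limit might exist on every homogeneous manifold. It does not. Let $\pp_\lambda(y)$ be the probability that $\oo$ and $y$ have the same nearest nucleus. Let $\mathrm{Aff}$ be the connected affine group of the line and $\widetilde E(2)$ the universal cover of the group of rigid motions of the plane.

\begin{theorem}[\textsc{Nonconvergence}]\label{t.counter}
The group $\mathrm{Aff}^2\times\mathrm{PSL}_2(\R)^2\times\widetilde E(2)$ carries the left-invariant metrics \eqref{e.metric}, indexed by $\omega\in\R$. For every $\omega$ in a dense $G_\delta$ set, there is a point $y$ such that $\pp_\lambda(y)$ does not converge as $\lambda\to0$, and the limit does not exist.
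\end{theorem}

The obstruction is arithmetic. Two directions produce volume at the same exponential rate, and which of them wins depends on whether $\omega$ resonates with $1$ and $\sqrt2$.

Several tools are borrowed. The measures $\mu_R$ below come from \cite{FMW}. Lemma \ref{l.count} uses coarse differentiation in the spirit of \cite{EFW}, and our renewal times are those of Pliss \cite{Pli}. Spreading a perturbation along a long minimizer, as in Lemma \ref{l.killing}, is a device from the study of the Lax--Oleinik semigroup \cite{Fat}. Building a prescribed flow into minimizing curves, as in \eqref{e.metric}, goes back to Ma\~n\'e \cite{Man}. For earlier computations of the exponential growth rate $h$, see \cite{Con} in negative curvature and \cite{Sch,GL} for Sol and related groups.

Section \ref{s.abs} contains two lemmas valid on all homogeneous manifolds. Theorems \ref{t.main}, \ref{t.ex} and \ref{t.counter} are proved in Sections \ref{s.solv}, \ref{s.ex} and \ref{s.counter}, respectively. Section \ref{s.open} states what remains open.

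\section{Abstract convergence results}\label{s.abs}
Throughout, $C$ and $c$ are positive constants that depend on the manifold and may change from line to line. The Bishop--Gromov inequality gives
\begin{equation}\label{e.BG}
V(R+t)\le e^{Ct}V(R)\qquad(R\ge1,\ t\ge0).
\end{equation}

\subsection{From measures to diagrams}
Let $\Lip$ be the space of $1$-Lipschitz functions on $M$, with locally uniform convergence. Isometries act on it by $gf\coloneqq f\circ g^{-1}$. Let $\mu_R$ be the image of $\Vol/V(R)$ under $x\mapsto d(x,\cdot)-R$. We say that measures on $\Lip$ \dfn{converge} if the integrals converge for each bounded, continuous function that vanishes on $\{f(\oo)\ge s\}$ for some $s$. By the Arzel\`a--Ascoli and Prokhorov theorems, a family is relatively compact if the supremum of the masses it gives to $\{f(\oo)\le s\}$ is finite for each $s$ and tends to $0$ as $s\to-\infty$.

The first lemma is the sufficiency part of \cite[Theorem 1.2]{DK}, with the nondegeneracy hypothesis removed.

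\begin{lem}\label{l.diagram}
Suppose that $\mu_R\to\mu$, where $\mu$ is the image of $\rho\otimes he^{h\delta}d\delta$ under $(f,\delta)\mapsto f+\delta$ for some $h>0$ and some probability measure $\rho$ on $\{f(\oo)=0\}$. Then $\Vor(\XXl)$ converges in law to the ideal diagram of a Poisson process of intensity $\mu$.
\end{lem}

\begin{proof}
Take $\lambda=1/V(R)$. The functions $f_i^R\coloneqq d(X_i,\cdot)-R$ form a Poisson process of intensity $\mu_R$. Along any sequence $R\to\infty$, we may therefore couple so that a.s.\ $f_i^R\to f_i$ for all $i$, where $(f_i)$ is the limiting process ranked by the value at $\oo$. Since $f_i(\oo)\to\infty$ and the functions are ranked and $1$-Lipschitz, $f_i^R-\min_{j\ne i}f^R_j$ converges locally uniformly to $F_i\coloneqq f_i-\min_{j\ne i}f_j$. The cells converge to $\{F_i\le0\}$ provided that this set is the closure of $\{F_i<0\}$, that is, provided that $0$ is not a local minimum value of $F_i$. A function on $M$ has only countably many local minimum values, and $\delta$ has a density. By Mecke's formula, the proviso holds a.s.\ for every $i$.
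\end{proof}

\subsection{The probability of sharing a cell}
\begin{lem}\label{l.share}
Let $g$ be an isometry and $y=g\oo$.
\begin{enumerate}
\item For $0<\varepsilon<1$, we have $\limsup_{\lambda\to0}\mathbb P[d(\oo,X_2)-d(\oo,X_1)\le\varepsilon]\le C\varepsilon$.
\item If the limit exists, then $\pp_\lambda(y)$ converges.
\item If $\pp_\lambda(y)\to1$, then $\Vol(gB_R\setminus B_R)=o(V(R))$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $d(\oo,X_2)=r$, the point $X_1$ is uniform in $B_r$. Thus, (i) follows from \eqref{e.BG}.

If $0<d(y,C_1)\le\varepsilon$, then the distances from $y$ to its two nearest nuclei differ by at most $2\varepsilon$. By (i) applied at $y$,
\[
\pp_\lambda(y)\le\mathbb E\bigl[(1-d(y,C_1)/\varepsilon)^+\bigr]\le\pp_\lambda(y)+C\varepsilon+o(1).
\]
The middle term is the mean of a bounded, Fell-continuous function of $C_1$. This gives (ii).

For (iii), take $\lambda=1/V(R)$ and $\kappa\coloneqq\lambda\Vol(gB_R\setminus B_R)$. With probability $\kappa^2e^{-1-\kappa}$, there is exactly one nucleus in each of $gB_R\setminus B_R$ and $B_R\setminus gB_R$ and none in $gB_R\cap B_R$. Hence $1-\pp_\lambda(y)\ge e^{-2}\kappa^2$.
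\end{proof}

\section{Ideal Poisson--Voronoi tessellations on solvmanifolds}\label{s.solv}
We first show that the geodesic to a typical point of a large ball settles into the leading direction after a bounded time. We then show that this forces the limiting functions to be translates of $b$.

\subsection{Background on solvable groups}
Let $G$ be a solvmanifold with $h>0$. Fix a leading form $\beta=\sigma_S/h$, and let $v\coloneqq\pi(e^H)$ be the unit vector of $\fa$ dual to $\beta$. Comparing $|\sigma_S|$ with $|\sigma_S\pm\alpha_i|$ shows that for every $\alpha_i\ne0$,
\begin{equation}\label{e.regular}
\alpha_i(v)>0\ \text{ if }i\in S,\qquad\alpha_i(v)<0\ \text{ if }i\notin S.
\end{equation}
The gradient $\nabla\beta$ is the left-invariant unit field $H$, so the lines $t\mapsto ye^{tH}$ are minimizing geodesics. A path $\gamma\colon[0,T]\to G$ of speed at most $1$ satisfies
\begin{equation}\label{e.energy}
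\int_0^T|\dot\gamma-\nabla\beta|^2\,dt\le2\bigl(T-\beta(\gamma(T))+\beta(\gamma(0))\bigr).
\end{equation}
Each $\xi\in\fg$ also defines a Killing field, with flow $y\mapsto e^{t\xi}y$ and norm $|\xi|_y=|\Ad(y^{-1})\xi|$.

The generalized null space of $\ad H$ contains a Cartan subalgebra $\fc$ of $\fg$ \cite{Bar}. It is nilpotent and $\fg=\fc+\fn$. Choose a linear section $a\mapsto\hat a$ from $\fa$ to $\fc$. Grouping the generalized root spaces of $\fc$ according to real parts gives $\fg=\bigoplus_\alpha\fg_\alpha$, summed over the distinct weights, with
\[
[\fg_\alpha,\fg_{\alpha'}]\subseteq\fg_{\alpha+\alpha'},\qquad\bigl\|\Ad(e^{-\hat a})|_{\fg_\alpha}\bigr\|\le C(1+|a|)^Ce^{\alpha(a)}.
\]
Each $w\in\fa$ splits $\fn$ into the subalgebras $\fn^+\coloneqq\bigoplus_{\alpha(w)>0}\fg_\alpha$ and $\fn^-\coloneqq\fn\cap\bigoplus_{\alpha(w)\le0}\fg_\alpha$. Only finitely many splittings occur. Each of them also splits every term of the lower central series $\fn=\fn_1\supset\fn_2\supset\cdots$. Hence multiplication $N^+\times N^-\to N$ of the corresponding groups is a diffeomorphism that preserves Haar measure. We obtain global coordinates
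\begin{equation}\label{e.coord}
g=u\,e^{\hat a}q\quad(u\in N^+,\ a\in\fa,\ q\in N^-),\qquad d\Vol=\exp\Bigl(\sum_{\alpha_i(w)>0}\alpha_i(a)\Bigr)\,du\,da\,dq.
\end{equation}
For $w=v$, since $\fc$ preserves $\fu$ and $\fp$, we have $N^+=U$ and $P=\{e^{\hat a}q\}$. Thus, $G=UP$ and $d\Vol=e^{h\beta(p)}\,du\,dp$, where $dp$ is left Haar measure on $P$.

Put $m(R)\coloneqq\int_{P\cap B_R}e^{h\beta(p)}\,dp$. For $t\ge0$, $R\ge0$ and compact $K\subset U$,
\begin{equation}\label{e.m}
m(R+t)\ge e^{ht}m(R),\qquad m(R)\le CV(R+1),\qquad\Vol(KP\cap B_R)\le C_K\,m(R+C_K).
\end{equation}
The first inequality follows by multiplying on the left by $e^{tH}\in P$, and the others follow from $d\Vol=e^{h\beta(p)}du\,dp$. In particular, $V(R)\ge ce^{hR}$ for $R\ge2$. Finally, covering $E$ by balls of radius $2$ centered at a maximal $2$-separated subset gives, for compact $E,F\subset G$,
\begin{equation}\label{e.product}
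\Vol(EF)\le C\Vol(EB_1)\Vol(B_2F).
\end{equation}

\subsection{Paths with a prescribed projection}
\begin{lem}[\textsc{Nearly straight paths}]\label{l.ode}
Let $\gamma$ be a path from $\oo$ of speed at most $1$, and let $|w|\le1$. Write $\gamma(t)=u(t)e^{\hat a(t)}q(t)$ in the coordinates of $w$, and let $r(t)\coloneqq\sup_{t'\le t}|a(t')-t'w|$. Then
\[
|\log q(t)|\le\Lambda(t),\qquad|u^{-1}\dot u|(t)\le\Lambda(t)e^{-\varepsilon_wt},\qquad\text{where }\Lambda(t)\coloneqq C(1+t)^Ce^{Cr(t)}.
\]
Here $\varepsilon_w$ is the least positive number among the $\alpha_i(w)$, or $1$ if there is none, and $C$ does not depend on $w$.
\end{lem}

\begin{proof}
Put $z\coloneqq e^{\hat a}$ and $Y\coloneqq\gamma^{-1}\dot\gamma-z^{-1}\dot z$. Then $Y\in\fn$, and $|Y|\le C(1+t)^C$ because $\fc$ is nilpotent. Let $\tilde q\coloneqq zqz^{-1}$. Differentiating $\gamma=u\tilde qz$ and separating the components in $\fn^\pm$ gives
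\begin{equation}\label{e.ode}
u^{-1}\dot u=\Ad(z)\bigl(\Ad(q)Y\bigr)^+,\qquad\dot{\tilde q}\,\tilde q^{-1}=\Ad(z)\bigl(\Ad(q)Y\bigr)^-.
\end{equation}
In terms of $Q\coloneqq\log q$, the second equation integrates to
\[
Q(t)=\int_0^t\Ad\bigl(z(t)^{-1}z(t')\bigr)F\bigl(Q(t'),Y(t')\bigr)\,dt',\qquad F(Q,Y)\coloneqq\frac{\ad Q}{e^{\ad Q}-1}\bigl(e^{\ad Q}Y\bigr)^-.
\]
On $\fg_\alpha$, the operator $\Ad(z(t)^{-1}z(t'))$ has norm at most $C(1+t)^Ce^{(t-t')\alpha(w)+Cr(t)}$. On $\fn^-$, its norm is thus at most $\Lambda(t)$. The map $F$ is polynomial, and its value modulo $\fn_{k+1}$ depends on $Q$ only modulo $\fn_k$. Induction on $k$ bounds $Q$ by a fixed power of $2\Lambda(t)$, which has the same form as $\Lambda(t)$. The first equation of \eqref{e.ode} then bounds $u^{-1}\dot u$.
\end{proof}

\begin{lem}[\textsc{Other directions have less volume}]\label{l.count}
Suppose that $\beta$ is the only leading form. For each $\eta\in(0,1)$, there are $\varepsilon,C>0$ such that $\Vol\{g\in B_t\,;\,\beta(g)\le(1-\eta)t\}\le Ce^{(h-\varepsilon)t}$ for all $t\ge1$.
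\end{lem}

\begin{proof}
Put $\Psi(w)\coloneqq\sum_i\alpha_i(w)^+=\max_S\sigma_S(w)$. All sums $\sigma_S$ other than $h\beta$ have norm less than $h$, so
\begin{equation}\label{e.Psi}
\Psi(w)\le h-c\,(1-\beta(w))\qquad(|w|\le1).
\end{equation}
Let $E(T,w,r)$ be the set of endpoints of paths $\gamma\colon[0,T]\to G$ from $\oo$ of speed at most $1$ that satisfy $|\pi\gamma(t)-tw|\le r$ for all $t$. Note that $B_2E(T,w,r)B_1\subseteq E(T+3,w,r+6)$. Since nilpotent groups have polynomial growth, Lemma \ref{l.ode} and \eqref{e.coord} give
\begin{equation}\label{e.tube}
\Vol\bigl(B_2E(T,w,r)B_1\bigr)\le C(1+T)^Ce^{T\Psi(w)+Cr}.
\end{equation}

Let $\mathcal Y$ be the compact set of $1$-Lipschitz paths $y\colon[0,1]\to\fa$ with $y(0)=0$ and $\beta(y(1))\le1-\eta$. Each $g$ in the statement is the endpoint of a path $\gamma\colon[0,t]\to G$ from $\oo$ of speed at most $1$ whose rescaled projection $s\mapsto\pi\gamma(st)/t$ lies in $\mathcal Y$. Fix $y\in\mathcal Y$ and cut $[0,1]$ into $k$ equal intervals $I_j$. Let $w_j$ be the mean of $\dot y$ on $I_j$ and $\rho_j\coloneqq\int_{I_j}|\dot y-w_j|$. If the rescaled projection is uniformly within $\rho$ of $y$, then $g\in\prod_{j=1}^kE\bigl(t/k,w_j,(\rho_j+2\rho)t\bigr)$. By \eqref{e.product}, \eqref{e.Psi} and \eqref{e.tube}, this product has volume at most
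\[
C^k(1+t)^{Ck}\exp\Bigl(t\Bigl[h-c\eta+C\sum_j\rho_j+Ck\rho\Bigr]\Bigr).
\]
Since $\dot y\in L^1$, we have $\sum_j\rho_j\to0$ as $k\to\infty$. Choose $k$ and then $\rho$ so that the bracket is at most $h-c\eta/2$. Finitely many of the resulting neighborhoods cover $\mathcal Y$.
\end{proof}

\subsection{Renewal times}
Let $\gamma\colon[0,T]\to G$ have unit speed. Call $\tau$ an \dfn{$\eta$-renewal time} for $\beta$ if
\[
\beta(\gamma(t))-\beta(\gamma(\tau))\ge(1-\eta)(t-\tau)\qquad\text{for all }t\in[\tau,T].
\]
After a $2\eta$-renewal time $\tau$, the path $t\mapsto\gamma(\tau)^{-1}\gamma(\tau+t)$ satisfies $r(t)\le2\sqrt\eta\,t$ in Lemma \ref{l.ode} with $w=v$. If $\eta$ is small, the bound on $|u^{-1}\dot u|$ is integrable over $[0,\infty)$. Thus, there is a compact $K\subset U$ such that
\begin{equation}\label{e.cone}
\gamma(\tau)^{-1}\gamma(T)\in KP\qquad\text{for every $2\eta$-renewal time }\tau.
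\end{equation}
We fix $\eta$ so small that this holds for every leading form, that the cones $\fa_\beta\coloneqq\{a\,;\,\beta(a)>(1-2\eta)|a|\}$ are disjoint, and that no nonzero weight vanishes on any of them. The last requirement can be met by \eqref{e.regular}. Put $G_\beta\coloneqq\pi^{-1}(\fa_\beta)$.

Let $\Omega_L^\beta$ be the set of endpoints of minimizing geodesics from $\oo$ that have an $\eta$-renewal time $\tau\le L$ for $\beta$. We consider the condition
\begin{equation}\label{e.T}
\lim_{L\to\infty}\limsup_{R\to\infty}\frac1{V(R)}\Vol\Bigl(B_R\setminus\bigcup_{\beta\text{ leading}}\Omega_L^\beta\Bigr)=0.\tag{T}
\end{equation}

\begin{lem}[\textsc{Tightness of renewal times}]\label{l.tight}
If there is only one leading form, then \eqref{e.T} holds.
\end{lem}

\begin{proof}
Let $x\in B_R\setminus\Omega_L^\beta$, let $\gamma$ be a minimizing geodesic from $\oo$ to $x$, and let $\tau$ minimize $\beta(\gamma(t))-(1-\eta)t$. Then $\tau$ is an $\eta$-renewal time, so $\tau>L$. Also, $\beta(\gamma(\tau))\le(1-\eta)\tau$. With $j\coloneqq\lceil\tau\rceil$, \eqref{e.cone} yields
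\[
x\in E_j\cdot(KP\cap B_{R-j+1}),\qquad E_j\coloneqq\{g\in B_j\,;\,\beta(g)\le(1-\eta)j\}.
\]
Lemma \ref{l.count}, applied with $\eta/2$, gives $\Vol(E_jB_1)\le Ce^{(h-\varepsilon)j}$. Since $G/P\cong U$, we have $B_2KP\subseteq K'P$ for a compact $K'\subset U$. By \eqref{e.product}, \eqref{e.m} and \eqref{e.BG}, the displayed product has volume at most
\[
Ce^{(h-\varepsilon)j}m(R-j+C)\le Ce^{-\varepsilon j}m(R+C)\le Ce^{-\varepsilon j}V(R).
\]
Now sum over $j>L$.
\end{proof}

\subsection{Identifying the ideal nuclei}
A unit-speed ray $\gamma$ from $y$ is \dfn{calibrated} by $f\in\Lip$ if $f(\gamma(t))=f(y)-t$ for all $t\ge0$. Such a ray is a geodesic. The next lemma is where we use that the metric is Riemannian.

\begin{lem}[\textsc{Concavity along Killing fields}]\label{l.killing}
Let $\fq$ be an ideal of $\fp$, with connected subgroup $Q$, and let $\xi\in\fp$. Let $f\in\Lip$ be invariant under $Q$ and calibrate a ray $\gamma$ from $y$. If $\inf_{\zeta\in\fq}|\xi+\zeta|_{\gamma(t_k)}$ is bounded along some sequence $t_k\to\infty$, then
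\[
f(e^{s\xi}y)+f(e^{-s\xi}y)\le2f(y)\qquad\text{for all }s\in\R.
\]
\end{lem}

\begin{proof}
The inner product of a Killing field with $\dot\gamma$ is constant along $\gamma$; let $\kappa\coloneqq\langle\xi,\dot\gamma\rangle$. For $\zeta\in\fq$, we have $d(e^{s\zeta}y,\gamma(t))\ge f(y)-f(\gamma(t))=t$, with equality at $s=0$. The first variation formula gives $\langle\zeta,\dot\gamma\rangle=0$.

We may assume that the intervals $I_k\coloneqq[t_k,t_k+1]$ are disjoint. Choose $\xi_k\in\xi+\fq$ whose norms along $\gamma(I_k)$ are bounded uniformly in $k$. Fix $s$ and an integer $\ell\ge1$, and put $T\coloneqq t_\ell+1$. Let $g\colon[0,T]\to P$ be the path with $g(T)=\oo$ such that $g^{-1}\dot g=-s\xi_k/\ell$ on $I_k$ for $k\le\ell$ and $\dot g=0$ elsewhere. Since $Q$ is normal in $P$, we have $g(0)\in Qe^{s\xi}$. On $I_k$, the path $g(t)\gamma(t)$ has speed
\[
\Bigl|\dot\gamma-\frac s\ell\,\xi_k\Bigr|\le1-\frac{s\kappa}\ell+O\Bigl(\frac{s^2}{\ell^2}\Bigr).
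\]
Its length is thus at most $T-s\kappa+O(s^2/\ell)$, and it ends at $\gamma(T)$. Therefore,
\[
f(e^{s\xi}y)=f(g(0)y)\le f(y)-s\kappa+O(s^2/\ell).
\]
Let $\ell\to\infty$ and add the inequalities for $s$ and $-s$.
\end{proof}

For each leading form $\beta$, let $\mu_\beta$ be the image of $du\otimes e^{h\delta}d\delta$ under $(u,\delta)\mapsto ub+\delta$. We normalize it to give mass $1$ to $\{f(\oo)\le0\}$ when that mass is finite.

\begin{prop}[\textsc{Limit measures}]\label{p.limit}
Assume \eqref{e.T}. Let $R_n\to\infty$ be such that $w_\beta\coloneqq\lim_n\Vol(B_{R_n}\cap G_\beta)/V(R_n)$ exists for each leading form. Then $\mu_\beta$ can be normalized whenever $w_\beta>0$, and $\mu_{R_n}\to\sum_\beta w_\beta\mu_\beta$.
\end{prop}

\begin{proof}
A point $x\in\Omega_L^\beta$ satisfies $\beta(x)\ge(1-\eta)d(\oo,x)-2L$. If $x$ is far from $\oo$, then $\pi(x)$ is therefore deep inside $\fa_\beta$. Hence \eqref{e.T} has the following consequences for every fixed $r$:
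\begin{enumerate}[label=(\alph*)]
\item the proportion of $B_R$ that projects outside all the cones, or within distance $r$ of the boundary of one, tends to $0$;
\item the proportion of $B_R$ that projects within distance $r$ of $\fa_\beta$ and is not in $\Omega^\beta_L$ tends to $0$ as $R\to\infty$ and then $L\to\infty$.
\end{enumerate}
By (a) and \eqref{e.BG}, it suffices to fix $\beta$ and prove that $\mu^\beta_{R_n}\to w_\beta\mu_\beta$, where $\mu_R^\beta$ is the part of $\mu_R$ that comes from $G_\beta$. Let $\nu_R$ be the image under $p\mapsto d(p,\cdot)-R$ of the measure $e^{h\beta(p)}dp/V(R)$ on $P\cap G_\beta$. Then
\begin{equation}\label{e.disint}
\mu_R^\beta=\int_Uu_*\nu_R\,du.
\end{equation}

\paragraph{Compactness and scaling.} By \eqref{e.m} and \eqref{e.BG}, the mass $\nu_R\{f(\oo)\le s\}\le m(R+s)/V(R)$ is bounded for each $s$, and it is at most $Ce^{hs}$ for $s\le0$. Pass to a subsequence along which $\nu_{R_n}\to\nu$. For $p\in P$, the measures $p_*\nu_R$ and $e^{-h\beta(p)}\nu_R$ are images of the same measure, restricted respectively to $pG_\beta$ and to $G_\beta$. Thickening by a neighborhood of $\oo$ in $U$ and using (a) shows that their difference tends to $0$. Thus,
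\begin{equation}\label{e.scale}
p_*\nu=e^{-h\beta(p)}\nu\quad(p\in P),\qquad\nu\{f(\oo)\le s\}\to0\quad(s\to-\infty).
\end{equation}

\paragraph{Calibrated rays return near $P$.} We claim that for $\nu\otimes\Vol$-a.e.\ $(f,y)$, the function $f$ calibrates a ray $\gamma$ from $y$ with times $t_k\to\infty$ such that
\begin{equation}\label{e.return}
\gamma(t_k)\in PK^{-1}\cap G_\beta,\qquad\beta(\gamma(t_k))\to\infty.
\end{equation}
Writing $y^{-1}=up'$ and using Fubini's theorem, we see that for every Borel set $E\subseteq G$,
\[
\int_{B_r}d\Vol(y)\int_P\mathbf 1_E(y^{-1}p)\,e^{h\beta(p)}\,dp\le C_r\Vol(E).
\]
Let $A_L$ be the closed set of subsequential limits of pairs $(d(p_n,\cdot)-R_n,\,y_n)$ with $p_n\in P$ and $y_n^{-1}p_n\in\Omega_L^\beta$. A compact set disjoint from $A_L$ has a neighborhood that contains no such pair for large $n$. The last display, (b) and the portmanteau theorem now show that $\nu\otimes\Vol$ is carried by $\bigcup_LA_L$.

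Let $(f,y)\in A_L$. Take minimizing geodesics $\gamma_n\colon[0,T_n]\to G$ from $y_n$ to $p_n$ with $\eta$-renewal times $\tau_n\le L$. A subsequence converges to a ray $\gamma$ from $y$ that is calibrated by $f$ and satisfies $\beta(\gamma(t))\ge(1-\eta)t-O(1)$. Given $t_0\ge L$, let $t'$ minimize $\beta(\gamma_n(t))-(1-2\eta)t$ on $[t_0,T_n]$. Then $t'$ is a $2\eta$-renewal time, and
\[
(1-\eta)(t'-\tau_n)\le\beta(\gamma_n(t'))-\beta(\gamma_n(\tau_n))\le(t_0-\tau_n)+(1-2\eta)(t'-t_0),
\]
so $t'\le2t_0$. Since $p_n\in P$, \eqref{e.cone} gives $\gamma_n(t')\in PK^{-1}$. This set is closed, so $\gamma$ meets it during every interval $[t_0,2t_0]$ with $t_0\ge L$. The claim follows.

\paragraph{Invariance under $P\cap\ker\beta$.} Choose ideals $\fp\cap\ker\beta=\fp_1\supset\dots\supset\fp_r=0$ of $\fp$ with irreducible quotients, and let $P_i$ be the corresponding connected subgroups. On $\fp_i/\fp_{i+1}$, with a suitable norm, $\Ad(p^{-1})$ is a similarity of ratio $e^{\alpha(p)}$, where $\alpha$ is a weight with $\alpha(v)\le0$. By our choice of $\eta$, we have $\alpha\le0$ on $\fa_\beta$. Hence for $\xi\in\fp_i$, the quantity $\inf_{\zeta\in\fp_{i+1}}|\xi+\zeta|_{\gamma(t_k)}$ is bounded at the times \eqref{e.return}.

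Suppose inductively that $\nu$-a.e.\ $f$ is $P_{i+1}$-invariant, and fix $\xi\in\fp_i$. For $\nu$-a.e.\ $f$, the inequality of Lemma \ref{l.killing} holds for a.e.\ $y$, and so for all $y$ by continuity. Thus, $s\mapsto f(e^{s\xi}y)$ is concave. If it is not constant, it tends to $-\infty$ in one direction. However, $e^{s\xi}$ preserves $\nu$, so by Fatou's lemma, for every $s_0$,
\[
\nu\bigl\{f\,;\,f(e^{s\xi}y)\to-\infty\text{ as }s\to+\infty\bigr\}\le\nu\{f(y)\le s_0\},
\]
and likewise as $s\to-\infty$. By \eqref{e.scale}, both sets are null. Letting $y$ range over a countable dense set and $\xi$ over a basis of $\fp_i$, we conclude that $\nu$-a.e.\ $f$ is $P_i$-invariant. By induction, it is $P_1$-invariant.

\paragraph{The function is $b$ plus a delay.} Take $f$ that is $P_1$-invariant and has rays as in \eqref{e.return} from a.e.\ $y$. Put $\phi(t)\coloneqq f(e^{tH})+t$. This function is nondecreasing, and $f(p)=\phi(\beta(p))-\beta(p)$ for $p\in P$. Let $\delta\coloneqq\sup\phi$. Along a ray satisfying \eqref{e.return},
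\[
f(y)=t_k+f(\gamma(t_k))=\phi\bigl(\beta(\gamma(t_k))\bigr)+\bigl[t_k-\beta(\gamma(t_k))\bigr]+O(1).
\]
The first two terms on the right are bounded below, so both are bounded. Hence $\delta<\infty$ and, by \eqref{e.energy}, $\int_0^\infty|\dot\gamma-\nabla\beta|^2dt<\infty$.

Write $\gamma(t_k)=p_ku_k$ with $u_k\in K^{-1}$. For fixed $s>0$, the last integral bound implies that $\gamma(t_k-s)$ is within distance $o(1)$ of
\[
\gamma(t_k)e^{-sH}=p_ke^{-sH}\cdot e^{sH}u_ke^{-sH}.
\]
The last factor tends to $\oo$ as $s\to\infty$, uniformly in $k$. Thus, there are $t_k'\to\infty$ and $p'_k\in P$ with $d(\gamma(t'_k),p'_k)\to0$, and
\[
f(y)=t_k'+f(p_k')+o(1)\ge d(y,p_k')-\beta(p_k')+\delta+o(1).
\]
This gives $f(y)\ge b(y)+\delta$. Conversely, $f(y)\le d(y,p)+f(p)\le d(y,p)-\beta(p)+\delta$ for every $p\in P$. Therefore, $f=b+\delta$ almost everywhere, and so everywhere.

\paragraph{Conclusion.} By \eqref{e.b}, $b(\oo)=0$ and $e^{tH}b=b+t$. It follows from \eqref{e.scale} that $\nu$ is the image of a multiple of $e^{h\delta}d\delta$ under $\delta\mapsto b+\delta$. Since $\Omega_L^\beta\subseteq B_LKP\subseteq K_LP$ for a compact $K_L\subset U$, (b) shows that the part of \eqref{e.disint} outside large compact subsets of $U$ is uniformly small on each set $\{f(\oo)\le s\}$. Hence $\mu^\beta_{R_n}\to\int u_*\nu\,du$, which is a multiple of $\mu_\beta$. This measure does not charge $\{f(\oo)=0\}$, so it gives mass $w_\beta$ to $\{f(\oo)\le0\}$. The limit is therefore $w_\beta\mu_\beta$, whichever subsequence was chosen.
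\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Lemma \ref{l.tight} and Proposition \ref{p.limit} give $\mu_R\to\mu_\beta$. This measure has the form required by Lemma \ref{l.diagram}, and multiplying it by a constant only shifts all the delays. This proves the convergence of the diagrams. Also, $V(R+s)/V(R)=\mu_R\{f(\oo)\le s\}\to e^{hs}$.

Finally, the function $ub+\delta$ takes the value $\delta-t$ at $ue^{tH}$. Since $\mu_\beta$ is $G$-invariant, the minimum at that point of a Poisson process of intensity $\mu_\beta$ has a law that does not depend on $t$. By Mecke's formula, a.s.\ the cell of each $(u,\delta)$ contains $ue^{tH}$ for arbitrarily large $t$.
\end{proof}

\section{Examples}\label{s.ex}
\subsection{Nonpositive curvature}
We use the following results of Azencott and Wilson \cite{AW}. Every simply connected, homogeneous manifold of nonpositive curvature is a solvmanifold in which $\fn^\perp$ is an abelian subalgebra. Moreover, there is $v_+\in\fa$ at which all nonzero weights are positive. Part (i) of Theorem \ref{t.ex} thus follows from Theorem \ref{t.main} and the next proposition.

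\begin{prop}\label{p.hadamard}
On such a solvmanifold, if $h>0$, then the only leading form is $h^{-1}\sum_i\alpha_i$.
\end{prop}

\begin{proof}
Identify $\fa$ with $\fn^\perp$, and let $\fg_\alpha$ now denote the weight spaces of this abelian algebra. Let $\beta$ be a leading form, with dual vector $v$. By \eqref{e.regular}, it suffices to show that no weight is negative at $v$. Suppose that one is. Let $w$ be the first point of the ray $v+\R_+v_+$ at which some nonzero weight $\alpha$ vanishes. Then $\alpha(v)<0$, and the same weights are positive at $w$ as at $v$. Hence
\[
\fu=\bigoplus_{\kappa>0}W_\kappa,\qquad W_\kappa\coloneqq\bigoplus_{\alpha'(w)=\kappa}\fg_{\alpha'}.
\]
Let $X\in\fg_\alpha$ be the nonzero real part of a common eigenvector of $\ad\fa$, so that $|\Ad(e^{-a})X|\asymp e^{\alpha(a)}$ for $a\in\fa$. For large $T$, put $y_1\coloneqq e^{-Tv}$ and $y_2\coloneqq e^Xy_1$, and let $y_0$ be the midpoint of $y_1$ and $y_2$.

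The distance $d(y_1,y_2)$ is convex in $T$. It tends to infinity because $\alpha(v)<0$, so it is at least $cT$. The CAT(0) inequality gives $d(\oo,y_0)^2\le(T+C)^2-c^2T^2/4$. Therefore,
\begin{equation}\label{e.mid}
\beta(y_0)\ge-(1-c')T\qquad\text{for some }c'>0\text{ and all large }T.
\end{equation}

Since $\alpha(w)=0$, both $\Ad(y_1)$ and $\Ad(y_2)$ preserve each $W_\kappa$, and the geodesics $y_1e^{tw}$ and $y_2e^{tw}$ stay at bounded distance from each other. They bound a flat strip \cite[II.2.13]{BH}, so $y_0$ is also the midpoint of $y_1e^{tw}$ and $y_2e^{-tw}$. In nonpositive curvature, norms of Killing fields are convex. For $\xi\in W_\kappa$ and all $t\in\R$, we get
\[
2|\xi|_{y_0}\le|\xi|_{y_1e^{tw}}+|\xi|_{y_2e^{-tw}}\le C(1+|t|)^C\bigl(e^{\kappa t}|\xi|_{y_1}+e^{-\kappa t}|\xi|_{y_2}\bigr).
\]
The two terms in the last bracket are equal for some $t=O(T)$. Hence $|\xi|_{y_0}\le CT^C(|\xi|_{y_1}|\xi|_{y_2})^{1/2}$.

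Let $J(y)$ be the Jacobian of $\Ad(y^{-1})\colon\fu\to\fg$. In each $W_\kappa$, take a basis that is orthogonal for both $|\cdot|_{y_1}$ and $|\cdot|_{y_2}$. At $y_1$ and $y_2$, the angles between the spaces $W_\kappa$ are the same as at $\oo$. Multiplying the last inequality over all the basis vectors and using Hadamard's determinant inequality at $y_0$, we obtain
\[
J(y_0)\le CT^C\bigl(J(y_1)J(y_2)\bigr)^{1/2}=CT^Ce^{-hT}.
\]
On the other hand, every subspace in an $\Ad(G)$-invariant flag of $\fg_{\mathbb C}$ splits along $\fu_{\mathbb C}\oplus\fp_{\mathbb C}$. So $\Ad(G)$ is triangular in a basis of which one part spans $\fu_{\mathbb C}$. The corresponding principal minor of $\Ad(y^{-1})$ has modulus $e^{h\beta(y)}$, whence $J(y)\ge ce^{h\beta(y)}$ for all $y$. Thus, $\beta(y_0)\le-T+O(\log T)$, contradicting \eqref{e.mid}.
\end{proof}

\subsection{Generic metrics}
\begin{proof}[Proof of Theorem \ref{t.ex}(ii)]
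The sum $\chi\coloneqq\sum_i\alpha_i$ is nonzero because $G$ is not unimodular. If $\beta$ and $-\beta$ were both leading, then passing to complements would show that $\chi-h\beta$ and $\chi+h\beta$ are both of the form $\sigma_S$. Their squared norms average to $|\chi|^2+h^2>h^2$, which is impossible. This settles the case of proportional weights. In general, if $\sigma_S\ne\pm\sigma_{S'}$, then $|\sigma_S|=|\sigma_{S'}|$ defines a proper algebraic set of inner products on $\fg$. Outside the union of these finitely many sets, the leading form is unique, and Theorem \ref{t.main} applies.
\end{proof}

\subsection{Competing directions and Sol}
Let $\alpha_1,\dots,\alpha_n$ be nonzero linear forms on $\fa=\R^k$. Consider the group $\R^n\rtimes\fa$ with coordinates $(x,a)$ and left-invariant forms $da$ and $e^{\alpha_i(a)}dx_i$, equipped with any left-invariant metric. Its nonzero weights are the $\alpha_i$, and its volume is a multiple of $e^{\sum\alpha_i(a)}dx\,da$. Call $S\subseteq\{1,\dots,n\}$ \dfn{optimal} if $|\sigma_S|=h$. The \dfn{deficit} of $y\in B_R$ is $R-\max_\beta\beta(y)$, where $\beta$ ranges over the leading forms. The next lemma refines an argument given for Sol by Kopczy\'nski (see \cite[Section 2.8]{Sch}).

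\begin{lem}[\textsc{Tail bound for the deficit}]\label{l.deficit}
Suppose that no optimal set contains another. For $R\ge1$ and $D\ge0$, the points of $B_R$ with deficit at least $D$ have volume at most $Ce^{-cD}R^{(k-1)/2}e^{hR}$.
\end{lem}

\begin{proof}
It suffices to treat the points $y$ with deficit in $[D,D+1]$ at which a given $\beta$, with dual vector $v$, attains the maximum. Join $\oo$ to $y$ by a path $(x(t),a(t))$ of speed at most $1$ on $[0,R]$. Let $t_i$ minimize $\alpha_i(a(t))$, and put $m_i\coloneqq\alpha_i(a(R)-a(t_i))$ and $S(t)\coloneqq\{i\,;\,t_i<t\}$. Then
\[
\sum_im_i=\int_0^R\sigma_{S(t)}(\dot a)\,dt.
\]
The sets $S(t)$ increase, so at most one of them is optimal. Let $\tau$ be the total time during which $S(t)$ is not optimal. The integral is at most $hR-c\tau$, and it is also at most $h(R-D)+2h\tau$. Eliminating $\tau$ gives $\sum_im_i\le hR-cD$.

By \eqref{e.energy} and the Cauchy--Schwarz inequality,
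\[
|a(t)-a(t')-(t-t')v|\le\sqrt{2(D+1)|t-t'|}.
\]
Recall that $\alpha_i(v)\ne0$. Once $|t-t'|\ge C(D+1)$, the number $\alpha_i(a(t)-a(t'))$ therefore has the sign of $(t-t')\alpha_i(v)$ and modulus at least $c|t-t'|$. This has two consequences. First, $t_i$ is within $C(D+1)$ of $0$ or of $R$, so given $a(R)$, there are at most $C(D+1)$ possible values of $\lfloor m_i\rfloor$. Second,
\[
e^{\alpha_i(a(R))}|x_i(R)|\le Ce^{m_i}\int_0^Re^{-\alpha_i(a(t)-a(t_i))}\,dt\le C(D+1)e^{m_i}.
\]
Given $a(R)$, the possible values of $x(R)$ thus have volume at most $C(D+1)^{2n}e^{hR-cD}$. Finally, $a(R)$ lies in a set of measure at most $C((D+1)R)^{(k-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ex}(iii)]
We may assume that $h>0$. The nilradical then has codimension $1$, so the weights are proportional, and (ii) covers the nonunimodular groups. The only remaining group is Sol, for which $k=1$, $n=2$ and $\alpha_2=-\alpha_1$. Its leading forms are $\pm\beta$.

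If $d(\oo,y)-\beta(y)\le D$, then on a minimizing geodesic to $y$, the renewal time $\tau$ used in the proof of Lemma \ref{l.tight} satisfies $\eta\tau\le\tau-\beta(\gamma(\tau))\le D$. The same holds for $-\beta$. Lemma \ref{l.deficit} and the bound $V(R)\ge ce^{hR}$ therefore imply \eqref{e.T}. Inversion preserves $B_R$, preserves volume because Sol is unimodular, and exchanges $G_\beta$ with $G_{-\beta}$. By Proposition \ref{p.limit}, $\mu_R\to\frac12(\mu_\beta+\mu_{-\beta})$, and Lemma \ref{l.diagram} applies.
\end{proof}

\section{A homogeneous manifold without a limit}\label{s.counter}
\subsection{The metrics}
Let $G\coloneqq\mathrm{Aff}^2\times\mathrm{PSL}_2(\R)^2\times\widetilde E(2)$. We use coordinates
\[
x,s\in\R^4,\qquad\theta_3,\theta_4\in\R/2\pi\Z,\qquad\varphi\in\R,\qquad z\in\mathbb C,
\]
all of which vanish at $\oo$, and we put $\xi_i\coloneqq e^{s_i}dx_i$.
\begin{itemize}
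\item For $i=1,2$, the pair $(x_i,s_i)$ parametrizes $\mathrm{Aff}$, with left-invariant forms $ds_i$ and $\xi_i$.
\item For $i=3,4$, we identify $\mathrm{PSL}_2(\R)$ with the unit tangent bundle of the hyperbolic metric $ds_i^2+\xi_i^2$, where $\theta_i$ is the angle from $\partial_{s_i}$. That quadratic form, the connection form $d\theta_i+\xi_i$, and the tautological form $\kappa_i\coloneqq\cos\theta_i\,ds_i+\sin\theta_i\,\xi_i$ are left-invariant.
\item On $\widetilde E(2)$, the forms $d\varphi$ and $e^{-i\varphi}dz$ are left-invariant.
\end{itemize}
Set
\[
|ds|^2\coloneqq\tfrac{16}7\bigl(ds_1^2+\tfrac32\,ds_1ds_2+ds_2^2\bigr)+ds_3^2+ds_4^2,\qquad\ell\coloneqq\tfrac{16\sqrt3}7\bigl(s_1+\tfrac34s_2\bigr).
\]
For $\omega\in\R$, our left-invariant metric is
\begin{equation}\label{e.metric}
\begin{split}
|ds|^2+\sum_{i=1}^4\xi_i^2&+(d\theta_3+\xi_3-d\ell)^2+(d\theta_4+\xi_4-\sqrt2\,d\ell)^2\\
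&+\bigl(d\varphi-\omega\,d\ell-\sqrt3\,\kappa_3-\sqrt6\,\kappa_4\bigr)^2+\bigl|e^{-i\varphi}dz-d\ell\bigr|^2.
\end{split}
\end{equation}
In this section, constants may depend on $\omega$. The norm of a tangent vector is uniformly comparable to the largest modulus taken on it by $ds_i,\xi_i,d\theta_i,d\varphi,dz$.

The map to $(x,s)$ is a Riemannian submersion onto the \dfn{base} $\R^4\rtimes\R^4$, with metric $|ds|^2+\sum\xi_i^2$. The volume of $G$ is the product of the volume of the base and Lebesgue measure in $(\theta_3,\theta_4,\varphi,z)$. In particular, it does not depend on $\omega$.

The weights $s_i$ of the base are unit forms. They are orthogonal, except that $\langle s_1,s_2\rangle=-3/4$. Hence $h=\sqrt3$, and the optimal sets are $\{1,3,4\}$ and $\{2,3,4\}$, so Lemma \ref{l.deficit} applies to the base. The leading forms are $\beta_j=(s_j+s_3+s_4)/\sqrt3$ for $j=1,2$, with dual vectors
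\[
v_1=(1,-\tfrac34,1,1)/\sqrt3,\qquad v_2=(-\tfrac34,1,1,1)/\sqrt3.
\]
Note that $\ell(v_1)=1$ and $\ell(v_2)=0$. Regarded as functions on $G$, the $\beta_j$ have unit gradients, so \eqref{e.energy} still holds. These gradients satisfy $\dot x=0$, $\dot s=v_j$ and
\begin{equation}\label{e.flows}
\begin{aligned}
\nabla\beta_1&\colon&\dot\theta_3&=1,&\dot\theta_4&=\sqrt2,&\dot\varphi&=\omega+\cos\theta_3+\sqrt2\cos\theta_4,&\dot z&=e^{i\varphi};\\
\nabla\beta_2&\colon&\dot\theta_3&=0,&\dot\theta_4&=0,&\dot\varphi&=\cos\theta_3+\sqrt2\cos\theta_4,&\dot z&=0.
\end{aligned}
\end{equation}

\subsection{Volumes of the two directions}
Let $B_R^j$ be the part of $B_R$ where $\beta_j\ge\beta_{3-j}$.

\begin{lem}[\textsc{Resonance decides the winner}]\label{l.volumes}
For large $R$:
\begin{enumerate}
\item for every $\omega$, we have $\Vol(B^2_R)\le CR^{7/2}e^{hR}$ and $V(R)\ge cR^{7/2}e^{hR}$;
\item if $\omega\in\mathbb Q\setminus\Z$, then $\Vol(B_R^1)\le CR^3e^{hR}$;
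\item if $\omega\in\Z+\sqrt2\,\Z$, then $V(R)\ge cR^4e^{hR}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\psi\coloneqq\varphi-\sin\theta_3-\sin\theta_4$ has derivative $\omega$ along $\nabla\beta_1$. Expand $e^{i\sin\theta}=\sum_{m\in\Z}J_me^{im\theta}$. The Bessel coefficients satisfy $0<|J_m|\le1/|m|!$, because for $m\ge0$, the series $J_m=\sum_k(-1)^k2^{-2k-m}/(k!(k+m)!)$ alternates with decreasing terms, and $J_{-m}=\pm J_m$.

In cases (ii) and (iii), multiplying by the algebraic conjugate shows that the nonzero numbers $\omega+m+n\sqrt2$ have modulus at least $c/(1+|m|+|n|)$. Thus,
\[
F\coloneqq e^{i\psi}\sum_{\omega+m+n\sqrt2\ne0}\frac{J_mJ_n}{i(\omega+m+n\sqrt2)}\,e^{i(m\theta_3+n\theta_4)}
\]
is bounded and has a bounded differential. In case (ii), $z-F$ is constant along $\nabla\beta_1$. In case (iii), $\omega+m_0+n_0\sqrt2=0$ for exactly one pair $(m_0,n_0)$, and along $\nabla\beta_1$,
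\begin{equation}\label{e.res}
\frac d{dt}(z-F)=Ae^{i\Phi},\qquad\dot\Phi=0,\qquad\text{where }A\coloneqq J_{m_0}J_{n_0}\ne0,\quad\Phi\coloneqq\psi+m_0\theta_3+n_0\theta_4.
\end{equation}

\paragraph{Upper bounds.} Consider a point of $B_R^j$ with deficit $R-\beta_j\le D$, where $D\ge1$. It is reached by a path of speed at most $1$ on $[0,R]$, and \eqref{e.energy} gives $\int_0^R|\dot\gamma-\nabla\beta_j|\,dt\le\sqrt{2DR}$. For $j=2$, it follows that $|\varphi|\le CR$ and $|z|\le C\sqrt{DR}$, so $(\varphi,z)$ lies in a set of measure at most $CDR^2$. For $j=1$ in case (ii), we apply the same estimate to $\psi$ and to $z-F$. This gives $|\varphi-\omega R|+|z|\le C\sqrt{DR}$, a set of measure at most $C(DR)^{3/2}$. Multiplying by the bound of Lemma \ref{l.deficit}, with $k=4$, and summing over $D$ proves both upper bounds.

\paragraph{Lower bounds.} Fix $j$ and a large $T$. Say that $(\varphi,z)$ is \dfn{reachable} if it is attained at time $T$ by a path in the coordinates $(\theta_3,\theta_4,\varphi,z)$ that starts at $0$, solves line $j$ of \eqref{e.flows} with errors $O(T^{-1/2})$ in the velocities, and makes $O(1)$ jumps of size $O(1)$. The implied constants are fixed by the constructions below.

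Given such a path and $w\perp v_j$ with $|w|\le\sqrt T$, we form a path in $G$ as follows. First move $x_j,x_3,x_4$ to arbitrary values in $[0,1]$. Then follow the given path, while $x$ stays constant and $\dot s=v_j+w/T$. Finally, move $x_{3-j}$ to an arbitrary value in $[0,e^{-s_{3-j}}]$, and move $\theta_3,\theta_4$ to arbitrary values. The initial and final moves and the jumps have total length $O(1)$. The rest has length at most $T+O(1)$, because
\[
|\dot\gamma|\le\langle\dot\gamma,\nabla\beta_j\rangle+\tfrac12|\dot\gamma-\nabla\beta_j|^2.
\]
At $s=Tv_j+w$, the attained values of $x$ have weighted measure $e^{s_j+s_3+s_4}=e^{hT}$. Integrate over $w$ and over $T\in[R-C-1,R-C]$. We find that if the reachable set has measure at least $cT^\gamma$ for all large $T$, then $V(R)\ge cR^{3/2+\gamma}e^{hR}$.

For $j=2$, jump at time $0$ to $\theta_4=\pi/2$ and to any $\theta_3$, and give $z$ any constant velocity of modulus at most $T^{-1/2}$. This reaches all $(\varphi,z)$ with $|\varphi|\le T$ and $|z|\le\sqrt T$. We may thus take $\gamma=2$, which proves (i).

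For $j=1$ in case (iii), add a constant $\varepsilon$ with $|\varepsilon|\le T^{-1/2}$ to $\dot\varphi$ during $[0,T/3]$, and follow \eqref{e.flows} exactly afterwards. At times $T/3$ and $2T/3$, let $\varphi$ jump by at most $2\pi$ so that $\Phi$ takes prescribed values $\Phi_1$ and $\Phi_2$ modulo $2\pi$. By \eqref{e.res},
\[
\varphi(T)=\omega T+\frac{\varepsilon T}3+O(1),\qquad z(T)=z(T/3)+\frac{AT}3\bigl(e^{i\Phi_1}+e^{i\Phi_2}\bigr)+O(1),
\]
where $z(T/3)$ does not depend on $\Phi_1$ or $\Phi_2$. A final jump removes the $O(1)$ errors. For each $\varphi$ in an interval of length $2\sqrt T/3$, we therefore reach a disk of radius $2|A|T/3$ in $z$. We may take $\gamma=5/2$, which proves (iii).
\end{proof}

\subsection{Oscillation}
Let $g_1,g_2\in G$ act by unit translation of $x_1$ and of $x_2$, respectively. They generate a discrete subgroup $\Gamma\cong\Z^2$ of the normal subgroup $N_0\cong\R^2$ of all translations of $(x_1,x_2)$.

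\begin{lem}\label{l.dense}
If $\omega\in\Z+\sqrt2\,\Z$, then $\pp_\lambda(g_2)\to1$. If $\omega\in\mathbb Q\setminus\Z$, then $\pp_\lambda(g_1)\to1$.
\end{lem}

\begin{proof}
In the first case, Lemma \ref{l.volumes} shows that a uniform point of $B_R$ lies in $B_R^1$ with probability tending to $1$. Since $|\varphi|+|z|\le CR$ on $B_R$, Lemma \ref{l.deficit} shows that its deficit is at most $\sqrt R$ with probability tending to $1$. On these events, $s=Rv_1+o(R)$, so $s_2\le-cR$.

The law of the nucleus $X_1$ nearest to $\oo$ is a mixture of uniform laws on balls whose radii tend to infinity in probability. Hence $s_2(X_1)\to-\infty$ in probability. By invariance, the same holds for the nucleus $X'$ nearest to $g_2$. For every $y\in G$,
\[
|d(g_2,y)-d(\oo,y)|\le d(g_2^{-1}y,y)\le e^{s_2(y)}.
\]
It follows that $d(\oo,X')-d(\oo,X_1)\to0$ in probability. By Lemma \ref{l.share}(i), $\mathbb P[X'=X_1]\to1$. The second case is the same, with the indices $1$ and $2$ exchanged.
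\end{proof}

\begin{lem}\label{l.notboth}
For no $\omega$ do $\pp_\lambda(g_1)$ and $\pp_\lambda(g_2)$ both tend to $1$.
\end{lem}

\begin{proof}
Suppose that they do. By Lemma \ref{l.share}(iii), $\Vol(\Gamma'B_R)\sim V(R)$ for every nonempty, finite $\Gamma'\subset\Gamma$.

On the ball of radius $t$ in $G/N_0$, the coordinates $(x_3,s_3,x_4,s_4)$ lie in the ball of radius $t$ of $\HH_2\times\HH_2$, and the other coordinates are $O(t)$. This ball is therefore covered by $n(t)\le C(1+t)^Ce^{\sqrt2t}$ unit balls. Since $N_0$ is normal and $N_0\subseteq\Gamma B_2$, there are points $y_i$ and a finite set $\Gamma'\subset\Gamma$ such that $B_t\subseteq\bigcup_{i\le n(t)}y_i\Gamma'B_3$. As $B_{R+t}=B_tB_R$, we obtain for fixed $t$ that
\[
V(R+t)\le(1+o(1))\,n(t)\,V(R+3)\qquad(R\to\infty).
\]
Iterating this and using $V(R)\ge ce^{\sqrt3R}$ gives $\sqrt3\,(t-3)\le\log n(t)$, which is false for large $t$.
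\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter}]
For fixed $\lambda$, the probability $\pp_\lambda(g_j)$ is continuous in $\omega$. Indeed, the same Poisson process serves for all $\omega$, the metrics for $\omega'$ and $\omega$ are $(1+o(1))$-bi-Lipschitz as $\omega'\to\omega$, and nearest nuclei are a.s.\ unique. For $j=1,2$ and $n\ge1$, the set
\[
O_{j,n}\coloneqq\{\omega\,;\,\pp_\lambda(g_j)>1-1/n\text{ for some }\lambda<1/n\}
\]
is therefore open. It is dense by Lemma \ref{l.dense}. By Baire's theorem, $\bigcap_{j,n}O_{j,n}$ is a dense $G_\delta$ set. For $\omega$ in this set, $\limsup_{\lambda\to0}\pp_\lambda(g_j)=1$ for both $j$. By Lemma \ref{l.notboth}, at least one of these two probabilities does not converge. By Lemma \ref{l.share}(ii), the limit does not exist.
\end{proof}

\section{Future directions}\label{s.open}
Our results do not classify the homogeneous manifolds on which the limit exists. The following cases are left open.

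\begin{question}[\textsc{All solvmanifolds}]
Does the limit exist on every solvmanifold? When there are several leading forms, we have verified \eqref{e.T} only for Sol. In general, geodesics that switch from one leading direction to another may carry much of the volume.
\end{question}

\begin{question}[\textsc{Typical metrics}]
On a given connected Lie group, does the limit exist for Lebesgue-almost every left-invariant metric? The metrics \eqref{e.metric} rely on an exact tie between two directions.
\end{question}

\begin{question}[\textsc{Dimension}]
What is the least dimension of a homogeneous manifold without a limit? In dimension $3$, Theorem \ref{t.ex} does not cover all left-invariant metrics on groups locally isomorphic to $\mathrm{SL}_2(\R)$.
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AW} R.~Azencott and E.~N.~Wilson. Homogeneous manifolds with negative curvature. I. \emph{Trans. Amer. Math. Soc.} 215 (1976), 323--362.
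\bibitem{Bar} D.~W.~Barnes. On Cartan subalgebras of Lie algebras. \emph{Math. Z.} 101 (1967), 350--355.
\bibitem{Bhu} S.~Bhupatiraju. \emph{The low-intensity limit of Bernoulli--Voronoi and Poisson--Voronoi measures}. PhD thesis, Indiana University, 2019.
\bibitem{Bre} E.~Breuillard. Geometry of locally compact groups of polynomial growth and shape of large balls. \emph{Groups Geom. Dyn.} 8 (2014), 669--732.
\bibitem{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri. On Cheeger constants of hyperbolic surfaces. arXiv:2207.00469.
\bibitem{Con} C.~Connell. Asymptotic harmonicity of negatively curved homogeneous spaces and their measures at infinity. \emph{Comm. Anal. Geom.} 8 (2000), 575--633.
\bibitem{DA} M.~D'Achille. Ideal Poisson--Voronoi tessellations beyond hyperbolic spaces. arXiv:2412.00822.
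\bibitem{DCELU} M.~D'Achille, N.~Curien, N.~Enriquez, R.~Lyons and M.~\"Unel. Ideal Poisson--Voronoi tessellations on hyperbolic spaces. arXiv:2303.16831.
\bibitem{DK} M.~D'Achille and A.~Khezeli. Convergence towards ideal Poisson--Voronoi tessellations with a focus on Diestel--Leader graphs. arXiv:2606.30517.
\bibitem{DRW} C.~Davalo, J.~M.~Riestenberg and A.~Wienhard. Ideal Poisson--Voronoi tessellations for Finsler metrics on symmetric spaces. arXiv:2610.17045.
\bibitem{EFW} A.~Eskin, D.~Fisher and K.~Whyte. Coarse differentiation of quasi-isometries I. \emph{Ann. of Math.} 176 (2012), 221--260.
\bibitem{Fat} A.~Fathi. Sur la convergence du semi-groupe de Lax--Oleinik. \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 267--270.
\bibitem{FMW} M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens. Poisson--Voronoi tessellations and fixed price in higher rank. arXiv:2307.01194.
\bibitem{GL} R.~Garc\'ia-Lara. Volume entropy of a family of rank one, split-solvable Lie groups of Abelian type. arXiv:2410.10631.
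\bibitem{Gui} Y.~Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. \emph{Bull. Soc. Math. France} 101 (1973), 333--379.
\bibitem{Man} R.~Ma\~n\'e. On the minimizing measures of Lagrangian dynamical systems. \emph{Nonlinearity} 5 (1992), 623--638.
\bibitem{Pli} V.~A.~Pliss. On a conjecture of Smale. \emph{Differ. Uravn.} 8 (1972), 268--282.
\bibitem{Sch} R.~E.~Schwartz. On area growth in Sol. arXiv:2004.10622.
\end{thebibliography}
\end{document}
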